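\documentclass[reqno, 12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[A short proof of Diao's class number bound]{A short proof of Diao's bound for the average class number of indefinite binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E41 (11D09, 11D45, 11R11, 11R29)}

\begin{abstract}
We give a short proof of Diao's theorem that the class numbers of the positive nonsquare discriminants below $X$ have sum $O(X^{3/2}\sqrt{\log\log X}/(\log X)^{3/2})$.
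We also recover his uniform bound for the number of Pell equations with a small fundamental solution.
The key step is an exact expansion of one integer determinant as a sum of Vandermonde determinants.
No sieve, lattice reduction or factorization of ideals is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sums of class numbers}

Denote by $\mathcal D$ the set of nonsquare integers $D>0$ with $D\equiv0,1\pmod4$.
Let $h^+(D)$ count the primitive integral binary quadratic forms of discriminant $D\in\mathcal D$ up to proper equivalence.
A real quadratic field $K$ of discriminant $D_K$ has narrow class number $h^+(D_K)$, so its class number satisfies $h(K)\leq h^+(D_K)$.

Put $\eta_D^+=(t+u\sqrt D)/2$, where $(t,u)$ is the least solution of $t^2-Du^2=4$ in positive integers, and let $\chi_D$ be the Kronecker character attached to $D$.
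We take two classical results as known.
They are Dirichlet's class number formula
\begin{equation}\label{e:dirichlet}
 h^+(D)\log\eta_D^+=\sqrt D\,L(1,\chi_D),
\end{equation}
and the following consequence of Siegel's mean value theorem~\cite{siegel}:
\begin{equation}\label{e:siegel}
 \sum_{\substack{D\in\mathcal D\\D<X}}h^+(D)\log\eta_D^+\ll X^{3/2}.
\end{equation}
As $\eta_D^+>\sqrt D$, it follows that the class numbers with $D<X$ have sum $O(X^{3/2}/\log X)$.
Hooley's heuristics~\cite{hooley} suggest that the true order is $X(\log X)^2$, but the classical bound was first improved only recently, by Diao~\cite[Theorem~1.1]{diao}.
The purpose of this paper is to give a much simpler proof of his result.

\begin{theorem}[Diao]\label{T:class}
If $X\geq3$, then
\[
 \sum_{0<D_K<X}h(K)
 \leq\sum_{\substack{D\in\mathcal D\\D<X}}h^+(D)
 \ll\frac{X^{3/2}\sqrt{\log\log X}}{(\log X)^{3/2}}.
\]
\end{theorem}

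\subsection{The odd part of the class group}

Write $h_{\mathrm{odd}}(K)$ for the odd part of $h(K)$.
Browning and Chan~\cite{browning-chan} bounded its sum over $0<D_K<X$ by $O(X^{3/2}/(\log X)^{3/2})$.
Combined with their work, our argument also yields the refinement in~\cite[Theorem~1.2]{diao}.

\begin{theorem}[Diao]\label{T:odd}
If $X\geq3$, then
\[
 \sum_{0<D_K<X}h_{\mathrm{odd}}(K)\ll\frac{X^{3/2}\sqrt{\log\log X}}{(\log X)^2}.
\]
\end{theorem}

\subsection{Small solutions of Pell's equation}

For nonsquare $D>0$, put $\varepsilon_D=t+u\sqrt D$, where $(t,u)$ is now the least solution of $t^2-Du^2=1$ in positive integers.
The inequality $\varepsilon_D>D^\theta$ was proved for almost all $D$ by Hooley~\cite{hooley} when $\theta<3/2$, by Fouvry and Jouve~\cite{fj} when $\theta<7/4$, by Reuss~\cite{reuss} when $\theta<3$, and by Diao~\cite{diao} for every $\theta$.
Both theorems above rest on an estimate for
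\[
 E_\theta^*(X)=\#\{0<D<X:D\text{ nonsquare},\ \varepsilon_D\leq X^\theta\}.
\]

\begin{theorem}\label{T:pell}
Let $c=10^{-4}$.
For all $X\geq3$ and $\theta\geq1$, we have
\[
 E_\theta^*(X)\ll X^{1-c/\theta^2}(\log X)^6.
\]
\end{theorem}

Put $c_1=c/2$.
If $1\leq\theta\leq c_1\sqrt{\log X/\log\log X}$, then $X^{c_1/\theta^2}\geq(\log X)^6$, and so $E_\theta^*(X)\ll X^{1-c_1/\theta^2}$.
Since $\varepsilon_D\leq D^\theta$ implies $\varepsilon_D\leq X^\theta$, this contains~\cite[Theorem~1.3]{diao}.
Apart from the explicit constants, only the proof is new.

\subsection*{Notation}

All implied constants are absolute.
An integer is called a square if it is the square of an integer, zero included.

\subsection*{Use of artificial intelligence}

This paper was written by an AI model.
Unlike the proofs in~\cite{diao}, those given here have not been formalized.

\section{Overview of the proof}

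\subsection{The factorized equation}

As in~\cite[Section~2.1]{diao}, we start from Legendre's factorization of Pell's equation.
Let $m>1$ be squarefree.

\begin{lemma}\label{L:legendre}
There are positive integers $d,e,v,w$ and $h\in\{\pm1,\pm2\}$ such that $hv$ is not a square and
\[
 m=vw,\qquad v\leq w,\qquad ve^2-wd^2=h,\qquad e\sqrt v+d\sqrt w\leq\varepsilon_m.
\]
\end{lemma}

\begin{proof}
Write $\varepsilon_m=t+u\sqrt m$, and let $k$ be $1$ or $2$ according as $t$ is odd or even.
The positive integers $k(t+1)/2$ and $k(t-1)/2$ are coprime, differ by $k$, and have product $m(ku/2)^2$.
Write them as $ve^2$ and $wd^2$, respectively, with $v,w$ squarefree.
Then $vw$ is squarefree and $vw/m$ is the square of a rational number, so $vw=m$.
Moreover,
\[
 (e\sqrt v+d\sqrt w)^2=k\varepsilon_m\leq\varepsilon_m^2.
\]
If $k=2$, then $v$ is odd, so $kv$ is not a square.
If $k=1$ and $kv$ is a square, then $v=1$, and $e+d\sqrt m=\sqrt{\varepsilon_m}$ is a smaller solution of Pell's equation, which is impossible.
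When $v\leq w$ we may therefore take $h=k$.
Otherwise we swap $(v,e)$ with $(w,d)$ and take $h=-k$, so that $hv<0$.
\end{proof}

\subsection{The counting argument}

We fix $v$ and $h$, and confine $w$ to an interval of length $H$, where $H$ is a small power of $X$.
A determinant estimate shows that all solutions with $e\sqrt v+d\sqrt w$ in a given dyadic range satisfy one relation
\[
 eP(w)=dQ(w),\qquad P,Q\in\ZZ[x],
\]
of degree $O(\theta^2)$.
This forces the polynomial $f=h(vQ^2-xP^2)$ to take a square value at $w$.
But $f$ is not a square in $\QQ[x]$, because $hv$ is not a square, so this happens for only about $H^{3/4}$ integers in the interval.
Summing over $v$ costs a single logarithm.

\subsection{Comparison with earlier work}

The approximate determinant method is due to Heath-Brown~\cite{hb}, and Reuss~\cite{reuss} applied it to Pell's equation.
From Diao~\cite[Sections~2.2 and~4]{diao} we take the ideas of using an auxiliary equation that is linear in $(d,e)$, and of eliminating $(d,e)$ to reach square values.
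The bound in Lemma~\ref{L:determinant} has the same shape as his improved determinant estimate~\cite[Lemma~4.1]{diao}, which he proves by finding relations among Taylor coefficients.

Diao's proof then splits into two cases.
When $v$ and $w$ are both large, he lets both vary and applies the square sieve in reduced lattice coordinates.
When $v$ is small, he fixes it and runs the method again after factorizing in $\QQ(\sqrt{hv})$.
We fix $v$ whatever its size and use monomials in $w$ itself.
This removes the case distinction, the lattices and the auxiliary field, and it gives a determinant that can be expanded exactly.
The same kind of expansion is familiar from the Wronskian formula for soliton solutions of the Korteweg--de Vries equation.

\section{Square values of a polynomial}

We need to count square values with good uniformity in the polynomial.
Such bounds are known from effective forms of Hilbert's irreducibility theorem; see Schinzel and Zannier~\cite{sz}, Walkowiak~\cite{walkowiak}, and Paredes and Sasyk~\cite{ps}, the last two with the sharp exponent $1/2$.
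Any exponent below $1$ will do for us, and this allows a short direct proof.
It follows the method of Bombieri and Pila~\cite{bp}, with Laurent's use of the Schwarz lemma~\cite{laurent} to bound the determinant.

Suppose that $f\in\ZZ[x]$ is not a square in $\QQ[x]$, and let $I$ be a real interval of length $H\geq16$.
Let $M\geq20$ be an integer such that $\deg f\leq M$, and such that $|f(z)|\leq2^M$ for every complex $z$ within distance $H$ of $I$.

\begin{lemma}\label{L:squares}
We have
\[
 \#\{x\in I\cap\ZZ:f(x)\text{ is a square}\}\ll MH^{3/4}.
\]
\end{lemma}

\begin{proof}
Put $\ell=H^{1/4}\geq2$.
Discard the $O(M\ell^3)$ integers lying within distance $\ell^3$ of a complex zero of $f$, and let $\mathcal S$ be the set of the remaining integers to be counted.
Since $I$ is covered by $O(\ell^3)$ intervals $J$ of length $\ell$, it is enough to show that $\#(\mathcal S\cap J)<3M$ for each $J$.

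Fix $a\in\mathcal S\cap J$ and put $\mathcal X=\{x:a+x\in\mathcal S\cap J\}\subseteq[-\ell,\ell]$.
On the disc $|z|\leq\ell^3$, the polynomial $f(a+z)$ has no zero, so it has a holomorphic square root $\varphi(z)$, and $|\varphi(z)|\leq2^{M/2}$.
Note that $\varphi(x)\in\ZZ$ for $x\in\mathcal X$.
Let $\psi_1,\ldots,\psi_{2M}$ be the functions $z^j$ and $z^j\varphi(z)$ with $0\leq j<M$.
Given $x_1,\ldots,x_{2M}\in\mathcal X$, put
\[
 F(\zeta)=\det\bigl(\psi_k(\zeta x_i)\bigr)_{1\leq i,k\leq2M}.
\]
This function is holomorphic on $|\zeta|\leq\ell^2$, where it satisfies
\[
 |F(\zeta)|\leq(2M)!\,2^{M^2/2}\ell^{3M(M-1)}.
\]
Expanding each $\psi_k$ in a power series expresses $F(\zeta)$ as a linear combination of the terms $\zeta^{r_1+\cdots+r_{2M}}\det(x_i^{r_k})$, which vanish unless the integers $r_k\geq0$ are distinct.
Hence $F$ has a zero of order at least $M(2M-1)$ at the origin.
By the Schwarz lemma,
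\[
 |F(1)|\leq(2M)!\,2^{M^2/2}\ell^{3M(M-1)-2M(2M-1)}
 \leq\bigl(2M^2\,2^{-M/2}\bigr)^M<1,
\]
since $\ell\geq2$ and $M\geq20$.
But $F(1)$ is an integer, so $F(1)=0$.

Thus the integer matrix with rows $(\psi_1(x),\ldots,\psi_{2M}(x))$, for $x\in\mathcal X$, has rank less than $2M$.
So there are $A,B\in\QQ[z]$ of degree less than $M$, not both zero, with $A(x)=B(x)\varphi(x)$ on $\mathcal X$.
Every element of $\mathcal X$ is then a root of
\[
 A(z)^2-B(z)^2f(a+z).
\]
This polynomial has degree less than $3M$, and it is nonzero because $f$ is not a square in $\QQ[x]$.
\end{proof}

\section{Solutions in a short interval}

Fix an integer $v\geq1$, a value $h\in\{\pm1,\pm2\}$, and real numbers $Y\geq1$ and $W\geq H\geq4$.
In this section we study the positive integer solutions $(d,e,w)$ of
\begin{equation}\label{e:system}
 ve^2-wd^2=h,\qquad W\leq w\leq W+H,\qquad Y\leq e\sqrt v+d\sqrt w<2Y.
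\end{equation}

\subsection{The determinant estimate}

Let $N\geq1$ be an integer, and attach to each solution the row
\begin{equation}\label{e:row}
 (d,\ e,\ dw,\ ew,\ \ldots,\ dw^{N-1},\ ew^{N-1}).
\end{equation}
Let $\Delta$ be the determinant formed by the rows of any $2N$ solutions $(d_i,e_i,w_i)$.

\begin{lemma}\label{L:determinant}
We have
\[
 |\Delta|\leq H^{2N^2}W^{-N/2}\exp\left(\frac{(\log Y)^2}{\log W}\right).
\]
\end{lemma}

\begin{proof}
Put $n=2N$ and $y_i=\sqrt{w_i}$.
For $s=\pm1$, define $\alpha_i(s)=d_iy_i+se_i\sqrt v$.
Since $Y\leq\alpha_i(1)<2Y$ and $\alpha_i(1)\alpha_i(-1)=-h$, we have
\begin{equation}\label{e:alpha}
 |\alpha_i(s)|\leq2Y^s.
\end{equation}
Observe that
\[
 \sum_{s=\pm1}\alpha_i(s)(sy_i)^k=
 \begin{cases}
  2y_i\cdot d_iw_i^j,&k=2j,\\
  2y_i\sqrt v\cdot e_iw_i^j,&k=2j+1.
 \end{cases}
\]
Up to row and column factors, the entries of $\Delta$ are therefore these sums with $0\leq k<n$.
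Linearity in each row and Vandermonde's formula give the identity
\begin{equation}\label{e:expansion}
 \Delta\,v^{N/2}\prod_{i=1}^n(2y_i)
 =\sum_{s_1,\ldots,s_n=\pm1}\ \prod_{i=1}^n\alpha_i(s_i)\prod_{i<j}(s_jy_j-s_iy_i).
\end{equation}

We have $|y_j-y_i|\leq HW^{-1/2}$ and $y_i+y_j\leq2\sqrt{2W}\leq HW^{1/2}$.
For either choice of signs, this says that
\[
 |s_jy_j-s_iy_i|\leq HW^{-s_is_j/2}.
\]
Put $\sigma=s_1+\cdots+s_n$, so that $\sum_{i<j}s_is_j=(\sigma^2-n)/2$.
By~\eqref{e:alpha}, the corresponding term of~\eqref{e:expansion} has absolute value at most
\[
 2^nH^{n(n-1)/2}W^{n/4}\cdot Y^\sigma W^{-\sigma^2/4}.
\]
Completing the square in $\sigma$ shows that $Y^\sigma W^{-\sigma^2/4}\leq\exp((\log Y)^2/\log W)$.
There are $2^n$ terms, and the factor multiplying $\Delta$ in~\eqref{e:expansion} is at least $2^nW^{n/2}$.
Hence
\[
 |\Delta|\leq2^nH^{n(n-1)/2}W^{-n/4}\exp\left(\frac{(\log Y)^2}{\log W}\right).
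\]
As $2^n\leq H^{n/2}$, the lemma follows.
\end{proof}

\subsection{Counting the solutions}

Given $X\geq3$ and $\theta\geq1$, we now choose
\begin{equation}\label{e:parameters}
 N=\lceil64\theta^2\rceil,\qquad H=X^{1/(36N)}.
\end{equation}
Assume that $H\geq16$, which implies $\theta\leq N\leq\log X$.
Assume also that
\[
 hv\text{ is not a square},\qquad v\leq X,\qquad X^{1/4}\leq W\leq X,\qquad 1\leq Y\leq X^\theta.
\]

\begin{proposition}\label{P:interval}
The number of integers $w$ that occur in a solution of~\eqref{e:system} is $O(H^{3/4}(\log X)^3)$.
\end{proposition}

\begin{proof}
We have $H\leq X^{1/4}\leq W$ and
\[
 \frac{(\log Y)^2}{\log W}\leq4\theta^2\log X\leq\frac N{16}\log X.
\]
Lemma~\ref{L:determinant} therefore gives $|\Delta|\leq X^{N/18-N/8+N/16}<1$, so every $\Delta$ vanishes.
Thus the matrix of all the rows~\eqref{e:row} has rank less than $2N$.
Its entries are at most $2X^\theta(2X)^{N-1}\leq X^{3N}$, so Cramer's rule gives a nonzero integer vector in its kernel with entries of size at most $(2N)!\,X^{6N^2}$.
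In other words, there are $P,Q\in\ZZ[x]$, not both zero, with degrees less than $N$ and coefficients of at most this size, such that
\[
 eP(w)=dQ(w)
\]
for every solution of~\eqref{e:system}.

Put $f(x)=h\bigl(vQ(x)^2-xP(x)^2\bigr)$.
At each solution we have
\[
 d^2f(w)=h(ve^2-wd^2)P(w)^2=(hP(w))^2,
\]
so the integer $f(w)$ is a square.
On the other hand, the lowest terms of $Q^2$ and $xP^2$ cannot cancel, their degrees having opposite parity.
Hence $f\ne0$, and the lowest term of $f$ either has odd degree or has coefficient $hv$ times a nonzero square.
In both cases $f$ is not a square in $\QQ[x]$.

Finally, $\deg f<2N$ and $|f(z)|\leq\exp(O(N^2\log X))$ for $|z|\leq3X$.
Since $N\leq\log X$, Lemma~\ref{L:squares} applies to $I=[W,W+H]$ with some $M\ll(\log X)^3$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{T:pell}}

Define $N$ and $H$ by~\eqref{e:parameters}.
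Since $N\leq65\theta^2$, we have $H^{1/4}\geq X^{c/\theta^2}$, and it suffices to prove that
\begin{equation}\label{e:goal}
 E_\theta^*(X)\ll XH^{-1/4}(\log X)^6.
\end{equation}
This is trivial if $H<16$, so suppose that $H\geq16$.

Let $D$ be counted by $E_\theta^*(X)$, and write $D=q^2m$ with $m>1$ squarefree.
A solution $(t,u)$ of Pell's equation for $D$ gives the solution $(t,qu)$ for $m$, so $\varepsilon_m\leq\varepsilon_D\leq X^\theta$.
Apply Lemma~\ref{L:legendre} to $m$, so that $D=q^2vw$.
If $w<X^{1/4}$, then $m<X^{1/2}$, and the number of such $D$ is at most
\[
 \sum_{m<X^{1/2}}(X/m)^{1/2}\ll X^{3/4}\leq XH^{-1/4}.
\]

For the remaining $D$, let $Y\leq X^\theta$ be the power of $2$ with $Y\leq e\sqrt v+d\sqrt w<2Y$.
There are $O(\theta\log X)=O((\log X)^2)$ possible pairs $(h,Y)$.
Fix $h,Y,q,v$, so that $w$ determines $D$ and satisfies
\[
 H\leq X^{1/4}\leq w<\frac X{q^2v}.
\]
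This range is covered by $O(X/(q^2vH))$ intervals $[W,W+H]$ with $X^{1/4}\leq W\leq X$.
By Proposition~\ref{P:interval}, the number of remaining $D$ is
\[
 \ll(\log X)^2\sum_{q\geq1}\sum_{v\leq X}\frac X{q^2vH}\,H^{3/4}(\log X)^3
 \ll XH^{-1/4}(\log X)^6.
\]
This proves~\eqref{e:goal}.
\qed

\subsection{Proof of Theorem~\ref{T:class}}\label{s:class}

We argue as in~\cite[Section~8.2]{diao}, except that a pointwise bound replaces the second moment of $L(1,\chi_D)$.
We may assume that $X$ is large.
Take
\[
 \theta=\left(\frac{c\log X}{8\log\log X}\right)^{1/2},
\]
for which Theorem~\ref{T:pell} gives $E_\theta^*(X)\ll X/(\log X)^2$.
From~\eqref{e:dirichlet} and the elementary bounds $\eta_D^+>\sqrt D$ and $L(1,\chi_D)\ll\log D$, we get $h^+(D)\ll\sqrt D$.
Therefore
\begin{equation}\label{e:small}
 \sum_{\substack{D\in\mathcal D,\ D<X\\\varepsilon_D\leq X^\theta}}h^+(D)\ll\frac{X^{3/2}}{(\log X)^2}.
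\end{equation}

The unit $\eta=\eta_D^+$ has norm $1$ and integer trace $t$, so $\eta^2=t\eta-1$ and $\eta^3=(t^2-1)\eta-t$.
Now $2\eta\in\ZZ[\sqrt D]$, and one of $t$ and $t^2-1$ is even.
Hence $\eta^2$ or $\eta^3$ lies in $\ZZ[\sqrt D]$, which shows that $\varepsilon_D\leq\eta^3$.
Consequently,
\begin{equation}\label{e:regulator}
 \log\eta_D^+>\tfrac13\theta\log X\qquad\text{whenever }\varepsilon_D>X^\theta.
\end{equation}
By~\eqref{e:siegel}, it follows that
\[
 \sum_{\substack{D\in\mathcal D,\ D<X\\\varepsilon_D>X^\theta}}h^+(D)
 \ll\frac{X^{3/2}}{\theta\log X}
 \ll\frac{X^{3/2}\sqrt{\log\log X}}{(\log X)^{3/2}}.
\]
Adding~\eqref{e:small} gives the second inequality of the theorem.
The first holds because $h(K)\leq h^+(D_K)$.
\qed

\subsection{Proof of Theorem~\ref{T:odd}}

This deduction follows~\cite[Section~8.3]{diao}.
Let $\omega(D)$ be the number of primes dividing $D$.
We quote from Browning and Chan~\cite[p.~1679]{browning-chan} the estimate
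\begin{equation}\label{e:weighted}
 \sum_{\substack{1<D<X\\D\ \mathrm{fundamental}}}\frac{\sqrt D\,L(1,\chi_D)}{2^{\omega(D)}\log D}
 \ll\frac{X^{3/2}}{(\log X)^{3/2}}.
\end{equation}
Keep $X$ and $\theta$ as in Section~\ref{s:class}, and write $D=D_K$.
The fields with $\varepsilon_D\leq X^\theta$ make an acceptable contribution by~\eqref{e:small}.
For the others, genus theory, together with~\eqref{e:dirichlet} and~\eqref{e:regulator}, gives
\[
 h_{\mathrm{odd}}(K)\leq\frac{h^+(D)}{2^{\omega(D)-1}}
 \ll\frac1\theta\cdot\frac{\sqrt D\,L(1,\chi_D)}{2^{\omega(D)}\log D}.
\]
By~\eqref{e:weighted}, they contribute $O(\theta^{-1}X^{3/2}/(\log X)^{3/2})$, as required.
\qed

\end{document}
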